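\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Kan}{Kan}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}

\title{The classification of the maximal subalgebras of simple Jordan superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of the maximal subalgebras of the finite dimensional simple Jordan superalgebras, special or exceptional, over an algebraically closed field of characteristic $0$ is completed. In particular, three questions of Elduque, Laliena and Sacrist\'an are answered. The main steps are the determination of all the unital Jordan subalgebras that generate a simple associative superalgebra, and of the maximal subalgebras of the Kantor superalgebras.
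\end{abstract}

\section{Introduction.}

The finite dimensional simple Jordan superalgebras over an algebraically closed field of characteristic zero are known from the work of V.~Kac \cite{Kac} and I.~Kantor \cite{Kan}. The problem of finding their maximal subalgebras follows a line opened by E.~Dynkin \cite{Dy} in Lie theory. For ordinary Jordan algebras it was solved by M.~Racine \cite{Ra1,Ra2}.

A.~Elduque, J.~Laliena and S.~Sacrist\'an treated associative superalgebras in \cite{ELSa}, the Kac superalgebra in \cite{ELSk}, and the special Jordan superalgebras in \cite{ELS}. The last paper is the closest precedent of this one. It leaves the superalgebras of matrix type unfinished, with three open questions, and it does not deal with the Kantor superalgebras. Here all the remaining cases are settled. (Numbered references to \cite{ELS} are to its arXiv version.)

\smallskip

We begin with some notation. The parity of a homogeneous element $a$ is $\bar a$. For an associative superalgebra $A$, the Jordan superalgebra $A^+$ has product $a\circ b=\frac12(ab+(-1)^{\bar a\bar b}ba)$, and $[a,b]=ab-(-1)^{\bar a\bar b}ba$. If $*$ is a superinvolution, its fixed elements form the subalgebra $H(A,*)$ of $A^+$. The associative subalgebra generated by a subset $B$ of $A$ is written $B'$.

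\medskip

\emph{Throughout, $F$ is an algebraically closed field of characteristic zero, superalgebras are finite dimensional over $F$, and subalgebras, ideals and isomorphisms are graded.}

\medskip

The simple Jordan superalgebras with nonzero odd part are:
\begin{enumerate}
\item[1)] The Kaplansky superalgebra $K_3$, the only one without identity element. Its nonzero idempotent is a product of two odd elements.
\item[2)] $D_t=(Fe+Ff)\oplus(Fu+Fv)$, $t\ne0$, where $e,f$ are orthogonal idempotents acting as $\frac12$ on the odd part, and $u\cdot v=e+tf$.
\item[3)] The Kac superalgebra $K_{10}$.
\item[4)] The superalgebras of nondegenerate superforms. In these, $1$ is a product of two odd elements.
\item[5)] $A^+$, for $A=M_{p,q}(F)$, $p,q\ge1$, or $A=Q_n(F)$, $n\ge2$. One has $M_{1,1}(F)^+\cong D_{-1}$.
\item[6)] $H(A,*)$, for $A=M_{n,2k}(F)$ with the orthosymplectic superinvolution, or $A=M_{n,n}(F)$, $n\ge2$, with the transpose superinvolution. They are denoted $osp_{n,2k}$ and $p(n)$. One has $osp_{1,2}\cong D_{-2}$.
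\item[7)] The Kantor superalgebras $\Kan(n)$, $n\ge2$, recalled in Section 5.
\end{enumerate}
Types 3) and 7) are exceptional \cite{McC,MeZ,She}. A maximal subalgebra $B$ of a unital superalgebra in this list contains $1$, since $B$ is an ideal of $B+F1$. Two subalgebras are \emph{conjugate} if an automorphism takes one onto the other.

Types 1), 2) and 4) are covered by \cite[Theorem 2.1]{ELS}, and type 3) by \cite[Theorem 4.1]{ELSk}. The maximal subalgebras for types 5), 6) and 7) are given here in Theorems \ref{th:Aplus}, \ref{th:H} and \ref{th:Kan}. The questions in \cite{ELS} have the following answers.
\begin{enumerate}
\item[a)] The known nonsemisimple maximal subalgebra $B$ of $M_{1,1}(F)^+$ with $B'=A$ is not the only one of its kind. It is the first term of an infinite series of superalgebras of degenerate superforms, and there are no others.
\item[b)] For every $m\ge2$, the copy of $D_{-(m+1)/m}$ given by its irreducible module of dimension $2m+1$ is maximal in the corresponding orthosymplectic Jordan superalgebra. This had been checked for $m=2,3$.
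\item[c)] $H(A,*)$ has no nonsemisimple maximal subalgebra $B$ with $B'=A$.
\end{enumerate}
Three statements of \cite{ELS} are corrected along the way. In particular, $M_{2,2}(F)^+$ has a simple maximal subalgebra which is missing there.

Some of our examples have known Lie counterparts. I.~Shchepochkina \cite{Shc} found that normalizers of Heisenberg superalgebras give maximal subalgebras of linear Lie superalgebras, with an exception caused by Sergeev's superalgebra $\mathfrak{as}$, which also embeds in $\mathfrak{po}(0|6)$. The subalgebras $S_n$, $P_1$ and $T_\mu$ below are Jordan analogues of these. Similarly, Theorem \ref{th:Kan} resembles the description of the maximal $\mathbb Z$-graded subalgebras of modular Hamiltonian Lie superalgebras in \cite{BLLM}, although no $\mathbb Z$-homogeneity is assumed here. Neither paper is used in the proofs.

\smallskip

Section 2 classifies all the unital subalgebras $B$ of $A^+$ with $B'=A$, maximal or not. The maximal subalgebras of $A^+$ and of $H(A,*)$ are deduced in Sections 3 and 4. Section 5 treats the Kantor superalgebras.

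\section{Generating subalgebras.}

In Sections 2--4, $A$ is one of the associative superalgebras in 5), $V$ is its natural module, and $\tr$ is the ordinary trace on $V$. A subalgebra $B$ of $A^+$ is called \emph{generating} if $1\in B$ and $B'=A$.

Only the scalars supercommute with all of $A$, and $\tr(a\circ b)=0$ for odd $a,b$. Also, for any superinvolution $*$,
\begin{equation}\label{eq:odd}
\text{if $x$ is odd and $x^*=\pm x$, then $x^2\ne1$,}
\end{equation}
because $(x^2)^*=-x^2$. Applied to an odd central element, this shows that $Q_n(F)$ has no superinvolution. We shall use the identities
\begin{align}
[[a,b],c]&=4\bigl(a\circ(b\circ c)-(-1)^{\bar a\bar b}b\circ(a\circ c)\bigr),\label{eq:id1}\\
[a,bc]&=2(a\circ b)c-2(-1)^{\bar a\bar b}b(a\circ c).\label{eq:id2}
\end{align}

\subsection{Examples.}

The superalgebras $H(A,*)$ in 6) are generating \cite{Go}. Here are three further kinds of examples.

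\medskip

\noindent\textbf{a)}\quad For $n\ge1$, let $C_n$ be the Clifford algebra on pairwise anticommuting generators $w_1,\dots,w_n,x$ of square $1$. Grade it by declaring the $w_i$ \emph{even} and $x$ \emph{odd}. If $n$ is odd, $C_n$ is a full matrix algebra with an invertible odd element. If $n$ is even, its even part is a full matrix algebra and $w_1\cdots w_nx$ is central. Hence
\[
C_{2k+1}\cong M_{2^k,2^k}(F),\qquad C_{2k}\cong Q_{2^k}(F).
\]
As $w_i\circ w_j=\delta_{ij}1$ and $w_i\circ x=x\circ x=0$, the subspace
\[
S_n=F1+Fw_1+\dots+Fw_n+Fx
\]
is a generating subalgebra of $C_n^+$. It is not semisimple, since $Fx$ is an ideal with zero product.

\medskip

\noindent\textbf{b)}\quad For $c\in sl_2(F)$ and $\lambda\in F$ consider the following elements of $M_{2,2}(F)$:
\[
w(c)=\begin{pmatrix}c&0\\0&-c\end{pmatrix},\qquad
s(c)=\begin{pmatrix}0&0\\c&0\end{pmatrix},\qquad
y_\lambda=\begin{pmatrix}0&I\\ \lambda I&0\end{pmatrix}.
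\]
They satisfy $w(c)\circ y_\lambda=s(c)\circ s(d)=0$ and
\begin{equation}\label{eq:P}
\begin{gathered}
w(c)\circ w(d)=\tfrac12\tr(cd)1,\qquad y_\lambda\circ s(c)=\tfrac12w(c),\\
w(c)\circ s(d)=\tfrac12s(dc-cd).
\end{gathered}
\end{equation}
So $P_\lambda=F1+w(sl_2)+s(sl_2)+Fy_\lambda$ is a subalgebra whose isomorphism class does not depend on $\lambda$. With $\tilde a=\tr(a)I-a$, the subalgebra $P_0$ is $H(A,*)$ for the superinvolution
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^*=\begin{pmatrix}\tilde d&\tilde b\\-\tilde c&\tilde a\end{pmatrix}.
\]
This is of transpose type, since it exchanges the simple ideals of $A\subo$. Thus $P_\lambda\cong p(2)$. (The existence of a one-parameter family of specializations of $p(2)$ is due to Mart\'{\i}nez and Zelmanov \cite{MZ}.) Note that $P_1$ properly contains $F1+w(sl_2)+Fy_1$, which is a copy of $S_3$. In particular $P_1$ is generating.

\medskip

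\noindent\textbf{c)}\quad The following facts are taken from \cite[Section 3]{ELS}. A representation of the Lie superalgebra $osp(1,2)$ is given by two odd operators $\rho_+,\rho_-$ with
\begin{equation}\label{eq:osp}
[\rho_+^2,\rho_-]=-\rho_+,\qquad[\rho_-^2,\rho_+]=\rho_-.
\end{equation}
Up to a change of parity, the finite dimensional irreducible ones are the modules $V(m)$, $m\ge0$, with even and odd parts of dimensions $m+1$ and $m$. On these parts $\rho_+\rho_--\rho_-\rho_+$ acts as $m$ and $-(m+1)$, respectively. Let $\sigma$ be the parity operator. For $m\ge1$,
\[
D(m)=F1+F\sigma+F\rho_++F\rho_-\cong D_{-(m+1)/m}
\]
is a generating subalgebra of $\End(V(m))^+$. It lies in $H(\End(V(m)),*)$ for an orthosymplectic superinvolution $*$, with equality only for $m=1$ \cite[Propositions 3.4 and 3.5]{ELS}.

\subsection{$B$ is not simple.}

\begin{lemma}\label{le:nil}
Let $M$ be an ideal of a generating subalgebra $B$. If all the homogeneous elements of $M$ are nilpotent in $A$, then $M=0$.
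\end{lemma}
\begin{proof}
The set $M\subo\cup M\subuno$ is closed under $(a,b)\mapsto ab+(-1)^{\bar a\bar b}ba$. By Jacobson's theorem on weakly closed sets of nilpotent operators \cite[Chapter II, Theorem 1]{Ja}, some associative power $M^k$ is zero. From $bm=2b\circ m\pm mb$ we get $BM\subseteq MA$, and hence $AM\subseteq MA$. So $MA$ is an ideal of $A$ with $(MA)^k\subseteq M^kA=0$, and it must vanish.
\end{proof}

\begin{lemma}\label{le:minimal}
Let $M$ be a minimal ideal of a generating subalgebra $B$. Then either $M\circ M=0$, or $M\circ M=M$ and $M'=A$.
\end{lemma}
\begin{proof}
Put $Z=M\circ M$. By \eqref{eq:id2}, $[B,Z]\subseteq M'$. Since $B\circ Z\subseteq M$, it follows that $BZ+ZB\subseteq M'$. If $Z=M$, this makes $M'$ a nonzero ideal of $A$, so $M'=A$.

Suppose that $0\ne Z\ne M$. The linearized Jordan identity writes $((a\circ b)\circ c)\circ d$ as a signed sum of
\begin{gather*}
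((a\circ d)\circ c)\circ b,\qquad((b\circ d)\circ c)\circ a,\\
(a\circ b)\circ(c\circ d),\qquad(a\circ c)\circ(b\circ d),\qquad(a\circ d)\circ(b\circ c).
\end{gather*}
As in the ungraded case \cite{Pe}, it follows that $Z\circ M$ and $Z+Z\circ B$ are ideals of $B$. By minimality,
\[
Z\circ M=0,\qquad M\subuno=Z\subuno+Z\subo\circ B\subuno+Z\subuno\circ B\subo.
\]
In particular $a^3=0$ for $a\in M\subo$. The first equality says that $zm=-(-1)^{\bar z\bar m}mz$ for $z\in Z$ and $m\in M$. Hence $Z$ supercommutes with $MM\supseteq Z$, and $z^2=0$ for $z\in Z\subuno$.

Let $x\in M\subuno$ and let $k$ be odd. We claim that $\tr(x^kM\subuno)=0$. If $z\in Z\subo$ and $b\in B\subuno$, then $z$ anticommutes with $x^k$, and
\[
2\tr\bigl(x^k(z\circ b)\bigr)=\tr\bigl((x^kz+zx^k)b\bigr)=0.
\]
If $z\in Z\subuno$, then $z$ commutes with $M\subuno$, so its product with any product of elements of $M\subuno$ has square zero. Thus $\tr(x^kz)=0$ and, for $b\in B\subo$,
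\[
\tr\bigl(x^k(z\circ b)\bigr)=\tr(zx^kb)=\tr\bigl(zx^{k-1}(x\circ b)\bigr)=0.
\]
This proves the claim. All positive powers of $x^2$ now have trace zero, so $x$ is nilpotent. This contradicts Lemma \ref{le:nil}.
\end{proof}

\begin{lemma}\label{le:trivial}
If a generating subalgebra $B$ has an ideal $M\ne0$ with $M\circ M=0$, then $(A,B)\cong(C_n,S_n)$ for some $n\ge1$.
\end{lemma}
\begin{proof}
The elements of $M\subo$ have square zero, so by Lemma \ref{le:nil} some $x\in M\subuno$ is not nilpotent. For $m\in M$, the element $xm=\frac12[x,m]$ supercommutes with $B$ by \eqref{eq:id1}, so it is a scalar. We may therefore assume that $x^2=1$, and then $m=x(xm)$ shows that $M=Fx$.

Write $b\circ x=\lambda(b)x$ for $b\in B$, and let $K=\ker\lambda$. Then $B=F1\oplus K$ and $B\subuno\subseteq K$. For $a,b\in K$ the element $c=a\circ b$ supercommutes with $x$. Hence $cx=c\circ x=\lambda(c)x$, and $c$ is a scalar. So the Jordan product is a superform on $K$. It vanishes on $B\subuno\times B\subuno$ by taking traces.

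The radical of this superform is an ideal of $B$ with zero product, and it contains $B\subuno$. By the first paragraph it is one dimensional. Thus $K=K\subo\oplus Fx$ with $K\subo$ nondegenerate. An orthonormal basis of $K\subo$, together with $x$, gives a surjective homomorphism $C_n\to A$ taking $S_n$ onto $B$. Here $n\ge1$ because $\dim A\ge4$, and the map is injective because $C_n$ is simple.
\end{proof}

\begin{pro}\label{pr:notsimple}
If a generating subalgebra $B$ is not simple, then $(A,B)\cong(C_n,S_n)$ for some $n\ge1$.
\end{pro}
\begin{proof}
If $A=M_{1,1}(F)$, then $\dim B\subuno=1$, since otherwise $B=A^+$. So Lemma \ref{le:trivial} applies to $B\subuno$.

Let $\dim A>4$ and suppose that the conclusion fails. By Lemmas \ref{le:minimal} and \ref{le:trivial}, a minimal ideal $N$ of $B$ satisfies
\begin{equation}\label{eq:three}
N\circ N=N,\qquad N'=A,\qquad1\notin N.
\end{equation}
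Choose a subalgebra $N$ of $A^+$ of least dimension subject to \eqref{eq:three}. The generating subalgebra $F1\oplus N$ has a homomorphism onto $F$. No $S_n$ with $n\ge2$ has one, as the images of $w_1,w_2$ would have square $1$ and product $0$. By the same two lemmas, a minimal ideal of $F1\oplus N$ contained in $N$ satisfies \eqref{eq:three}, so it equals $N$. Hence $N$ is simple.

An identity element of $N$ would be the identity element of $N'=A$. So $N$ is not unital, and $N\cong K_3$. But then $A$ has a nonzero idempotent of trace zero, which is absurd. (This last argument is from \cite[Section 4.1]{ELS}.)
\end{proof}

\subsection{$B$ is simple.}

We need the universal associative enveloping algebras $U(J)$ computed by C.~Mart\'{\i}nez and E.~Zelmanov \cite{MZ} (see also \cite[Theorems 3.7 and 3.8]{ELS}):
\begin{enumerate}
\item[(U1)] $U(E^+)\cong E\oplus E^{op}$, for $E^+$ of type 5) other than $M_{1,1}(F)^+$.
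\item[(U2)] $U(H(E,*))\cong E$, with the inclusion as universal specialization, for $H(E,*)$ of type 6) other than $osp_{1,2}$ and $p(2)$.
\item[(U3)] $U(p(2))\cong M_{2,2}(F[t])$.
\end{enumerate}

\begin{theo}\label{th:gen}
Up to isomorphism, the pairs $(A,B)$ with $B$ a proper generating subalgebra of $A^+$ are the following:
\begin{enumerate}
\item[{\rm(i)}] $(A,H(A,*))$, with $*$ a superinvolution and $\dim A>4$;
\item[{\rm(ii)}] $(M_{m+1,m}(F),D(m))$, $m\ge2$;
\item[{\rm(iii)}] $(M_{2,2}(F),P_1)$;
\item[{\rm(iv)}] $(C_n,S_n)$, $n\ge1$.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{pr:notsimple} we may assume that $B$ is simple. It is unital and special, $B\subuno\ne0$, and traces exclude type 4). Moreover, $A$ is a simple quotient of $U(B)$. In case (U1) this forces $\dim A=\dim B$, which is excluded. In case (U2) it gives (i). Two possibilities remain.

\medskip

\noindent\textbf{a)}\quad Let $B\cong D_t$, with basis $e,f,u,v$ as in 2). From $uv-vu=2(e+tf)$ we get
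\[
[u^2,v]=2(1+t)u,\qquad[v^2,u]=-2(1+t)v.
\]
If $t=-1$, then $u^2$, $v^2$ and $uv+vu$ are central, hence scalars. Then $1,u,v,uv$ span $A$ and $B=A^+$, which is excluded. So $t\ne-1$, and $\rho_+=-\frac{1}{2(1+t)}u$ and $\rho_-=v$ satisfy \eqref{eq:osp}.

Both $e-f$ and the parity operator $\sigma$ of $V$ commute with $e,f$ and anticommute with $u,v$. By Schur's lemma $e-f=\pm\sigma$. Thus $e$ and $f$ preserve every graded subspace, and $V$ is irreducible under $\rho_\pm$. Hence $\dim V=2m+1$, $A=\End(V)$ and $B=D(m)$ for some $m\ge1$. This is (i) or (ii).

\medskip

\noindent\textbf{b)}\quad Let $B\cong p(2)$. By (U3), $A\cong M_{2,2}(F)$. The projections of $B\subo\cong M_2(F)^+$ on the two simple ideals of $A\subo$ are Jordan isomorphisms. So $B\subo=\{\diag(a,\theta(a))\}$ for an automorphism or antiautomorphism $\theta$ of $M_2(F)$. After conjugation, $\theta(a)=a$ or $\theta(a)=\tilde a$.

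Let $W\subseteq B\subo$ correspond to $sl_2(F)$. By \eqref{eq:P}, $B\subuno$ is the sum of a line annihilated by $W$ and a three dimensional irreducible $B\subo$-module. No nonzero $2\times2$ matrix anticommutes with all of $sl_2(F)$, so $\theta(a)=\tilde a$ and $W=w(sl_2)$.

Now $w(c)$ acts as $\frac12\ad c$ on the upper right block of $A$, and as $-\frac12\ad c$ on the lower left block. Each block is the sum of $FI$ and the irreducible module $sl_2(F)$. These two three dimensional modules are not isomorphic, since $c\mapsto-\ad c$ is not a Lie homomorphism. So $B$ contains one of them. Conjugation by $y_1$ preserves $B\subo$ and exchanges the blocks, so we may assume that
\[
B\subuno=s(sl_2)+F\begin{pmatrix}0&\alpha I\\ \beta I&0\end{pmatrix}.
\]
Here $\alpha\ne0$ because $B'=A$, so $B=P_\lambda$ for some $\lambda$. Conjugation by $\diag(\gamma I,I)$ replaces $\lambda$ with $\lambda/\gamma^2$. Hence $B$ is conjugate to $P_0$ or $P_1$.
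\end{proof}

The inclusions among these subalgebras are easy to find.

\begin{pro}\label{pr:incl}
Let $B\subsetneqq\hat B\subsetneqq A^+$ be generating subalgebras. Then either $B$ is a copy of $D(m)$, $m\ge2$, and $\hat B=H(A,*)$, or $B$ is a copy of $S_3$ and $\hat B$ is a copy of $P_1$.
\end{pro}
\begin{proof}
A superinvolution is determined by any generating subalgebra that it fixes pointwise. So $B$ and $\hat B$ are not both of type (i) in Theorem \ref{th:gen}. They do not share any other type either, since they would have the same dimension.

Subalgebras of types (iii) and (iv) contain an odd element of square $1$. By \eqref{eq:odd} they lie in no $H(A,*)$, and hence in no $D(m)$. If these two types occur together, then $A\cong C_3$, which is the second case of the statement.

Type (i) cannot lie in type (ii), as it would then lie properly in another subalgebra of type (i). Type (ii) requires $\dim V$ odd, while types (iii) and (iv) require it even. Finally, if $B$ is of type (i) and $\hat B$ is of type (iii) or (iv), then $A=M_{r,r}(F)$ with $r\ge2$. In that case $\dim B=\frac12\dim A\ge\dim\hat B$, which is impossible.
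\end{proof}

\section{Maximal subalgebras of $A^+$.}

By \cite[Theorems 2.2 and 2.5]{ELSa}, the maximal subalgebras $C$ of the associative superalgebra $A$ are as follows.
\begin{enumerate}
\item[(1)] For $A=M_{p,q}(F)$: the stabilizers of the nonzero proper graded subspaces of $V$ and, if $p=q$, the conjugates of $Q_p(F)$.
\item[(2)] For $A=Q_n(F)=A\subo+A\subo u$, with $u$ odd and central: $A\subo$; the subalgebras $E+Eu$, with $E$ the stabilizer in $A\subo=M_n(F)$ of a nonzero proper subspace of $F^n$; and the subalgebras $E\subo+E\subuno u$, with $A\subo=E\subo\oplus E\subuno$ a nontrivial $\mathbb Z_2$-grading.
\end{enumerate}
In all cases $1\in C$ and $\dim C\ge\frac12\dim A$.

\begin{theo}\label{th:Aplus}
Let $A$ be $M_{p,q}(F)$, $p,q\ge1$, or $Q_r(F)$, $r\ge2$. A subalgebra $B$ of $A^+$ is maximal if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $B=C^+$ with $C$ as in {\rm(1)} or {\rm(2)}, except for the conjugates of $Q_1(F)$ in $M_{1,1}(F)$;
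\item[{\rm(ii)}] $B=H(A,*)$ for a superinvolution $*$, and $A\ne M_{1,1}(F)$;
\item[{\rm(iii)}] $A=M_{2,2}(F)$ and $B$ is conjugate to $P_1$;
\item[{\rm(iv)}] $(A,B)\cong(C_n,S_n)$ with $n\ge1$ and $n\ne3$.
\end{enumerate}
\end{theo}
\begin{proof}
Any subalgebra containing a generating one is generating. So, by Theorem \ref{th:gen} and Proposition \ref{pr:incl}, the maximal subalgebras with $B'=A$ are those in (ii)--(iv).

If $B$ is maximal and $B'\ne A$, then $B'$ lies in a maximal subalgebra $C$ of $A$, and $B=C^+$. Conversely, let $C$ be maximal in $A$ and suppose that $C^+\subsetneqq B\subsetneqq A^+$. Then $B$ is generating and $\dim B>\frac12\dim A$. By Theorem \ref{th:gen}, either $B\subseteq H(A,*)$ for some $*$, or $(A,B)\cong(C_1,S_1)$. In the first case $A=M_{p,q}(F)$ and $*$ is the identity on $C$, so $C$ is supercommutative. This is false for all the subalgebras in (1). In the second case $\dim C=2$, so $C$ is conjugate to $Q_1(F)$. This exception does occur, as $F1+Fx\subsetneqq S_1$.
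\end{proof}

\begin{remark*}
Item (iv) answers the question in \cite[Section 4.3]{ELS}, where $S_1$ is found. Item (iii) has to be added to \cite[Theorem 4.4]{ELS}: although $P_1\cong p(2)$, by \eqref{eq:odd} it is not of the form $H(A,*)$ inside $A$. The exception in (i) has to be added to \cite[Section 4.2]{ELS}.
\end{remark*}

\section{Maximal subalgebras of $H(A,*)$.}

Let $H=H(A,*)$ be of type 6). Then $A=\End(V)$, $\dim V\ge3$, and $*$ is the adjoint map of a nondegenerate supersymmetric form $(\ ,\ )$, even or odd. Subspaces of $V$ are graded in this section. Write $H_U$ for the stabilizer of a subspace $U$ in $H$, and note that $H_U=H_{U^\perp}$.

For homogeneous $v,w\in V$, put $v\odot w=\theta+\theta^*$, where $\theta(z)=(w,z)v$. Then $\theta^*(z)=\pm(v,z)w$. If $\{v_i\}$ is a homogeneous basis, the elements $v_i\odot v_j$ with $i<j$ are linearly independent.

For a nondegenerate subspace $X$, let $H(X)$ consist of the elements of $H$ that vanish on $X^\perp$. Call a nondegenerate space \emph{small} if it has dimension $2$ and its form is symplectic or odd. If $X$ is small, then $H(X)$ is $F1_X$, or $F1_X+Fy$ with $y$ odd and $y^2=0$. In both cases it stabilizes an isotropic line in $X$. If $X$ is not small, then $H(X)'=\End(X)$ (see \cite{Go} and \cite[Section 5.2]{ELS}).

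Items (i) and (ii) below restate \cite[Theorem 5.2]{ELS}. We include a proof because Theorem \ref{th:gen} makes the matrix computations there unnecessary.

\begin{theo}\label{th:H}
A subalgebra $B$ of $H$ is maximal if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $B=H_U$, where $0\ne U\ne V$ is nondegenerate and neither $U$ nor $U^\perp$ is small;
\item[{\rm(ii)}] $B=H_U$, where $U\ne0$ is totally isotropic and $U^\perp/U$ is not small;
\item[{\rm(iii)}] $(A,B)\cong(M_{m+1,m}(F),D(m))$ with $m\ge2$.
\end{enumerate}
Case {\rm(iii)} occurs exactly for $H=osp_{n,2k}$ with $|n-2k|=1$ and $n+2k\ge5$, and it gives a single conjugacy class.
\end{theo}
\begin{proof}
\textbf{a)}\quad $B'=A$. By Proposition \ref{pr:incl}, the proper generating subalgebras of $H$ are the copies of $D(m)$, $m\ge2$, that it contains, and all of them are maximal. The superinvolutions of $M_{m+1,m}(F)$ are all conjugate, which gives the assertion on existence. An automorphism of $A$ taking one generating subalgebra of $H$ onto another commutes with $*$, and this gives conjugacy.

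\medskip

\noindent\textbf{b)}\quad Let $B$ be maximal with $B'\ne A$. If $V$ had no nonzero proper $B$-invariant subspace, the graded density theorem would give $B'\cong Q_r(F)$. This is impossible, as $B'$ is $*$-stable. So $B=H_U$ for a minimal invariant subspace $U\ne V$. Since $U\cap U^\perp$ is invariant, $U$ is nondegenerate or totally isotropic.

Suppose that $U$ is nondegenerate and that $U$ or $U^\perp$, say $U$, is small. Then $H_U$ stabilizes an isotropic line $Fl\subseteq U$. For $0\ne v\in U^\perp$, the element $l\odot v$ lies in $H_{Fl}$ but not in $H_U$. Suppose next that $U$ is totally isotropic and $U^\perp/U$ is small. Then $H_U$ stabilizes a totally isotropic subspace $U\oplus Fl$. For $v\notin U^\perp$, the element $l\odot v$ lies in $H_{U\oplus Fl}$ but not in $H_U$. These larger stabilizers are proper because $H'=A$, so maximality is contradicted. Thus (i) or (ii) holds.

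\medskip

\noindent\textbf{c)}\quad Conversely, let $U$ be as in (i) or (ii). We claim that the only $H_U$-invariant subspaces are $0,U,U^\perp,V$. In case (i) this holds because $(H_U)'=\End(U)\oplus\End(U^\perp)$.

In case (ii) take a Witt decomposition $V=U\oplus X\oplus U^-$, with $U^\perp=U\oplus X$ and projections $e,g,e^*$. Then $H_U$ contains $H(X)$ and all $a+a^*$ with $a\in eA$. In particular $U$ and $V/U^\perp$ are irreducible. Multiplying by $g\in H_U$, we see that $(H_U)'$ contains $gAg$, $eAg$ and $gAe^*$. If $X\ne0$, an invariant subspace not contained in $U$ therefore contains $U^\perp$, and the claim follows. If $X=0$, any further invariant subspace is a complement of $U$. But $\dim U\ge2$, and for independent $u,u'\in U$ the nonzero element $u\odot u'\in H_U$ kills $U$ and has image in $U$. So it preserves no complement of $U$, and the claim is proved.

By a) and b), a maximal subalgebra properly containing $H_U$ can only be of type (iii). Then $\dim V\ge5$ and $\dim H_U\le3$. However, in case (ii) the elements $u\odot v$, for a fixed $0\ne u\in U$, show that $\dim H_U\ge\dim V-1\ge4$. In case (i) one of $U,U^\perp$ has dimension at least $3$, so $\dim H_U\ge\binom32+1=4$. Hence $H_U$ is maximal.
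\end{proof}

\begin{remark*}
This answers the questions in \cite[Sections 5.1 and 5.3]{ELS}. The maximal subalgebra of $osp_{1,2}$ displayed in the latter section does not satisfy $B'=A$, since it stabilizes the line spanned by $(0,1,1)^t$. It belongs to item (ii).
\end{remark*}

\section{Maximal subalgebras of $\Kan(n)$.}

Let $G$ be the Grassmann superalgebra on $e_1,\dots,e_n$, $n\ge2$, with the Poisson bracket $\{f,g\}=(-1)^{\bar f}\sum_i\partial_if\,\partial_ig$, where $\partial_i=\partial/\partial e_i$. Then $J=\Kan(n)$ is $G\oplus Gx$, with $x$ odd and
\[
a\cdot b=ab,\quad a\cdot bx=(ab)x,\quad bx\cdot a=(-1)^{\bar a}(ba)x,\quad ax\cdot bx=(-1)^{\bar b}\{a,b\}.
\]

From now on $V$ is the span of the $e_i$, with the nondegenerate symmetric form $(v,w)=\{v,w\}$. Let $\frm=VG$, and let $\Lambda(X)$ be the unital subalgebra generated by a subspace $X\subseteq V$. Denote by $\ell(g)\in V$ the linear part of $g\in G$. The constant term of $\{f,g\}$ is $(\ell(f),\ell(g))$.

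Poisson automorphisms of $G$ extend to $J$, fixing $x$. One of them, $\psi$, will be called \emph{unipotent} if $\ell\psi=\ell$. Also, for $f\in G\subuno$, the map
\[
\phi_f:a+bx\mapsto a+bf+bx
\]
is an automorphism of $J$. Indeed, it is $G$-linear, and in $(af+ax)\cdot(bf+bx)$ the term $afbf$ vanishes and the two mixed terms cancel.

\subsection{Poisson subalgebras.}

For a subspace $Y$ of $V$, put
\[
N(Y)=\{g\in G:\{g,YG\}\subseteq YG\},\qquad K(Y)=N(Y)+N(Y)x.
\]
Then $N(Y)$ is a unital Poisson subalgebra of $G$, and $K(Y)$ is a subalgebra of $J$. Write $R=Y\cap Y^\perp$, $Y=X\oplus R$, $Y^\perp=W\oplus R$ and $V=X\perp W\perp(R\oplus Z)$, with $Z$ totally isotropic. The \emph{rank} of $Y$ is $\dim X$. We have
\begin{equation}\label{eq:N}
N(Y)=\Lambda(W)+RG+X^2G.
\end{equation}
The inclusion $\supseteq$ is clear. Modulo $RG+X^2G$, any element has the form $g_0+\sum v_ig_i$, with $\{v_i\}$ an orthonormal basis of $X$ and $g_0,g_i\in\Lambda(W+Z)$. If it lies in $N(Y)$, bracketing with $v_i$ gives $g_i=0$, and bracketing with $R$ gives $g_0\in\Lambda(W)$. In particular $\ell(N(Y))=Y^\perp$.

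The next two lemmas are odd versions of the classical Darboux theorem and of the normal form for submanifolds of constant rank in symplectic geometry. We prove them in the form needed here.

\begin{lemma}\label{le:Darboux}
Let $\xi_1,\dots,\xi_s\in G\subuno$ be such that $(\{\xi_i,\xi_j\})$ is a nonsingular matrix over $F$. Then some unipotent automorphism maps each $\xi_i$ to $\ell(\xi_i)$.
\end{lemma}
\begin{proof}
First let $\xi$ be odd with $\ell(\xi)$ nonisotropic. Then $c=\{\xi,\xi\}$ is invertible, and $\{\xi,c\}=0$ by the Jacobi identity. There is $h\in F[c]$ with $h^2c=1$, and $\{h\xi,h\xi\}=1$. Call $h\xi$ a \emph{normalization} of $\xi$.

We may assume that $\{\xi_i,\xi_j\}=\delta_{ij}$. The derivations $d_i=\{\xi_i,\cdot\}$ anticommute and have square zero. So the operators $1-\xi_id_i$ commute, and $d_i(1-\xi_id_i)=0$. If $s<n$, choose a nonisotropic $v\in V$ orthogonal to all $\ell(\xi_i)$. The element $\prod_i(1-\xi_id_i)v$ has linear part $v$ and is killed by every $d_i$, so its normalization extends the family. Hence we may assume that $s=n$. Then $\ell(\xi_i)\mapsto\xi_i$ defines a unipotent automorphism, and we take its inverse.
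\end{proof}

\begin{lemma}\label{le:orbit}
Let $\frg$ be a subalgebra of the Lie superalgebra $(G,\{\ ,\ \})$, let $Y=\ell(\frg)^\perp$, and let $I(\frg)$ be the largest subspace of $\frm$ stable under $\ad\frg$. Then some unipotent automorphism maps $I(\frg)$ onto $YG$.
\end{lemma}
\begin{proof}
By its maximality, $I=I(\frg)$ is a graded ideal of the associative superalgebra $G$. Choose $g_1,\dots,g_k\in\frg\subuno$ whose linear parts form a basis of $\ell(\frg)$. We have $\{\frg\cap\ker\ell,G\}\subseteq\frm$. So, by the Poincar\'e--Birkhoff--Witt theorem, $f\in I$ if and only if the $2^k$ elements
\[
\ad g_{i_1}\cdots\ad g_{i_s}(f),\qquad i_1<\dots<i_s,\quad s\ge0,
\]
lie in $\frm$. Thus $I$ has codimension at most $2^k$. Take $u_j\in V$ with $(\ell(g_i),u_j)=\delta_{ij}$, and let $U$ be their span. On $\Lambda(U)$, $\ad g_i$ acts as $\partial/\partial u_i$ up to terms of higher degree. Looking at a monomial of lowest degree gives $I\cap\Lambda(U)=0$, so $G=\Lambda(U)\oplus I$. Since $\ell(I)\subseteq Y$, it follows that $\ell(I)=Y$. Also $\dim I=\dim YG$, so it is enough to arrange that $Y\subseteq I$.

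Take a maximal family of odd elements of $I$ with $\{\xi_i,\xi_j\}=\delta_{ij}$. By Lemma \ref{le:Darboux} we may assume that they span a subspace $X$ of $Y$. Put $G^{(1)}=\Lambda(X^\perp)$ and $I^{(1)}=I\cap G^{(1)}$. Then $I=XG\oplus I^{(1)}$ and $Y=X\oplus R$, where $R=\ell(I^{(1)})$. The space $R$ is totally isotropic, as otherwise a normalization would extend the family. Hence $\{I^{(1)},I^{(1)}\}\subseteq\frm$.

Since $\{XG,G^{(1)}\}\subseteq XG$, the component in $G^{(1)}$ of any element of $\frg$ normalizes $I^{(1)}$. Therefore $I+\{I^{(1)},I^{(1)}\}$ is stable under $\ad\frg$, and we conclude that
\[
\{I^{(1)},I^{(1)}\}\subseteq I^{(1)}.
\]

Now take a maximal family of pairs of odd elements $r_i\in I^{(1)}$, $z_i\in G^{(1)}$ with $\{r_i,z_j\}=\delta_{ij}$ and $\{r_i,r_j\}=\{z_i,z_j\}=0$. By Lemma \ref{le:Darboux}, applied to $G^{(1)}$, we may assume that they lie in $X^\perp$. It remains to show that the $r_i$ span $R$.

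Let $V^{(2)}$ be the orthogonal complement of these pairs in $X^\perp$. The ideal $I^{(1)}$ contains the $r_i$ and is stable under $\ad r_i=\partial/\partial z_i$. So it is stable under the projection onto $\Lambda(V^{(2)})$ that sets all $r_i,z_i$ equal to zero. If the $r_i$ do not span $R$, we obtain an odd $r\in I^{(1)}\cap\Lambda(V^{(2)})$ with $\ell(r)\ne0$. Choose an isotropic $z\in V^{(2)}$ with $(z,\ell(r))=1$. The element $\{z,r\}$ is invertible and is killed by $\ad z$. Dividing $r$ by it, we may assume that $\{z,r\}=1$. Then $c=\{r,r\}$ lies in $I^{(1)}$ and $\{r,c\}=\{z,c\}=0$. So $r'=r-\frac12cz\in I^{(1)}$ satisfies $\{r',r'\}=0$ and $\{r',z\}=1$. The pair $r',z$ extends the family, a contradiction.
\end{proof}

\subsection{Reduction of an arbitrary subalgebra.}

Consider the subalgebras
\[
J^0=G+\frm x,\qquad S=F1+Vx+Fx
\]
of $J$. The first has codimension $1$, and the second is isomorphic to $S_n$. Define $\pi:J\to G$ by $\pi(a+bx)=b$. For a subalgebra $B$ put
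\[
Y_B=\ell(\pi(B))^\perp,
\]
and let $\frg_B$ be the span of the products $bc$ with $b,c\in\pi(B)$.

\begin{pro}\label{pr:reduction}
Let $B$ be a subalgebra of $J$ not contained in $J^0$. Then $\frg_B$ is closed under the bracket, $\ell(\frg_B)^\perp=Y_B$, and $B$ is conjugate to a subalgebra of $K(Y_B)$. If $x\in B$ and $I(\frg_B)=Y_BG$, then $B\subseteq K(Y_B)$.
\end{pro}
\begin{proof}
Write $L=\pi(B)$ and $\frg=\frg_B$. Let $p,q,r\in B$ be homogeneous, with images $a,b,c$ under $\pi$. The product of $J$ differs from the associative supercommutative product of $G\oplus Gx$ (with $x^2=0$) only by the bracket term. Consequently
\[
\pi\bigl((p\cdot q)\cdot r-p\cdot(q\cdot r)\bigr)=(-1)^{\bar b}\bigl(\{a,b\}c-a\{b,c\}\bigr)=\pm\{b,ac\}.
\]
Thus $\{\frg,L\}\subseteq L$, and hence $\{\frg,\frg\}\subseteq\frg$.

By hypothesis $B$ contains an odd element $a+hx$ with $h$ even and invertible. This gives $\ell(\frg)=\ell(L)$. The automorphism $\phi_f$ with $f=-h^{-1}a$ does not change $L$, so we may assume that $hx\in B$. If $x\in B$, this step is not needed.

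Let $N=\{g\in G:\{g,I(\frg)\}\subseteq I(\frg)\}$, a unital Poisson subalgebra containing $\frg$. It contains $h^2$, and so it contains $h$ and $h^{-1}$, which are polynomials in $h^2$. Hence $L\subseteq h^{-1}\frg\subseteq N$. For any $a+bx\in B$ we have $ah=\pi((a+bx)\cdot hx)\in L$, so $a\in N$. Therefore $B\subseteq N+Nx$, and Lemma \ref{le:orbit} finishes the proof.
\end{proof}

This gives no information if $Y_B=0$, since $K(0)=J$. To treat that case, let $L_i$ be the left multiplication by $e_ix$. Then
\begin{align*}
L_ia&=(-1)^{\bar a}(e_ia)x,&L_i(bx)&=-(-1)^{\bar b}\partial_ib,\\
L_i^2a&=\partial_i(e_ia),&L_i^2(bx)&=(e_i\partial_ib)x.
\end{align*}
For $\Gamma\subseteq\{1,\dots,n\}$, let $e_\Gamma$ be the corresponding monomial and $\Gamma^c$ the complement. The $L_i^2$ are commuting projections, and their joint eigenspaces are the planes $J_\Gamma=Fe_\Gamma+Fe_{\Gamma^c}x$. So every subalgebra $B$ containing $Vx$ satisfies
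\begin{equation}\label{eq:planes}
B=\bigoplus_\Gamma(B\cap J_\Gamma).
\end{equation}
Note also that $J$ is $\mathbb Z$-graded by $\deg e_i=1$, $\deg x=-1$. Hence $J\subo=(F1+Vx)\oplus\frn$, where $F1+Vx$ is a simple Jordan algebra and the radical $\frn$ is the part of positive degree.

\begin{lemma}\label{le:containsS}
Let $B$ be a subalgebra with $1\in B$, $B\not\subseteq J^0$ and $Y_B=0$. Then a conjugate of $B$ contains $S$.
\end{lemma}
\begin{proof}
The algebra $B\subo$ maps onto $J\subo/\frn$ with nilpotent kernel. By the Wedderburn principal theorem for Jordan algebras \cite{Pe}, this map splits. The identity of the lifted subalgebra is $1$, being an idempotent congruent to $1$ modulo $\frn$. So $B\subo$ contains elements $p_i=a_i+\xi_ix$ with $\ell(\xi_i)=e_i$ and $p_i\cdot p_j=\delta_{ij}1$. Applying $\pi$ gives
\[
\xi_ia_j+\xi_ja_i=0\qquad\text{for all }i,j.
\]
The $\xi_i$ are Grassmann generators of $G$. The equations with $i=j$ give $a_i=\sum_{\Gamma\not\ni i}c_{i,\Gamma}\,\xi_i\xi_\Gamma$ with $c_{i,\Gamma}\in F$. The others give $c_{i,\Gamma}=c_{j,\Gamma}$ whenever $i,j\notin\Gamma$. Hence there is an odd $f$ with $a_i=\xi_if$ for all $i$. After applying $\phi_{-f}$ we have $p_i=\xi_ix$, and so $\{\xi_i,\xi_j\}=-\delta_{ij}$. By Lemma \ref{le:Darboux} we may assume that $Vx\subseteq B$.

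The automorphisms used preserve $J^0$. So by \eqref{eq:planes}, $B$ contains an element $x+\lambda e_1\cdots e_n$. If $n$ is even, its odd part is $x$. If $n$ is odd, apply $\phi_f$ with $f=-\lambda e_1\cdots e_n$, which fixes $Vx$ pointwise.
\end{proof}

For $n=3$ and $\mu^2=-1$, put
\[
T_\mu=S+Fs_1+Fs_2+Fs_3,\qquad s_i=e_i+\mu e_je_kx,
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Direct computation gives
\[
L_is_i=0,\quad L_js_i=-\mu s_k,\quad L_ks_i=\mu s_j,\quad s_i\cdot x=e_ix,
\]
and $s_i\cdot s_j=(1+\mu^2)e_ie_j=0$. So $T_\mu$ is a subalgebra, and the isometry changing the sign of $e_1$ takes it onto $T_{-\mu}$. It is isomorphic to $P_0\cong p(2)$. Indeed, choose anticommuting $c_i\in sl_2(F)$ with $c_i^2=I$ and $c_ic_j=-\mu c_k$, and map $e_ix\mapsto w(c_i)$, $x\mapsto y_0$, $s_i\mapsto-2s(c_i)$.

\begin{lemma}\label{le:overS}
If $B$ is a subalgebra with $S\subsetneqq B\subsetneqq J$, then $n=3$ and $B=T_\mu$ with $\mu^2=-1$.
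\end{lemma}
\begin{proof}
We have $e_\Gamma\cdot x=e_\Gamma x$, and $L_i(e_\Gamma x)=\pm e_{\Gamma\setminus\{i\}}$ for $i\in\Gamma$. So if $B$ contained a monomial outside $S$, it would contain some $e_i$. It would then contain $e_j=\pm L_iL_je_i$ for all $j\ne i$, and it would equal $J$.

By \eqref{eq:planes}, $B$ is therefore spanned by $S$ and some elements $e_\Gamma+\mu e_{\Gamma^c}x$, where $\mu\ne0$ and neither monomial is in $S$. Multiplying such an element by $x$ gives $e_\Gamma x\in B$. So $|\Gamma|=1$ and $n\ge3$. Applying $L_j$ with $j\notin\Gamma$ gives a nonzero multiple of an element of the same kind, with $\Gamma^c\setminus\{j\}$ in place of $\Gamma$. Hence $n=3$, and $B$ is spanned by $S$ and three elements $e_i+\mu_ie_je_kx$. Finally,
\[
L_j(e_i+\mu_ie_je_kx)=e_ie_jx-\mu_ie_k
\]
forces $\mu_i\mu_k=-1$ for each cyclic $(i,j,k)$. So the $\mu_i$ are equal, with square $-1$.
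\end{proof}

\subsection{The maximal subalgebras.}

\begin{lemma}\label{le:KY}
Let $Y\ne0$ be a subspace of $V$ of rank $d$. Then $K(Y)$ is maximal if and only if $d=0$, or $d\ge3$, or $d=\dim Y=1$.
\end{lemma}
\begin{proof}
Keep the notation of \eqref{eq:N}. If $d=1$ and $R\ne0$, that formula gives $N(Y)\subsetneqq N(R)\ne G$. If $d=2$, it gives $N(Y)\subsetneqq N(R+Fv)\ne G$ for an isotropic $0\ne v\in X$. So the condition is necessary.

Assume that it holds, and let $B$ be a subalgebra with $K(Y)\subseteq B\subsetneqq J$. Then $x\in B$, $N(Y)\subseteq\frg_B$ and $Y_B\subseteq Y$. Put $I=I(\frg_B)$, so that $\ell(I)=Y_B$ by Lemma \ref{le:orbit}.

Suppose that $Y_B=0$. Then $B\ne K(Y)$, and Lemmas \ref{le:containsS} and \ref{le:overS} give $\dim B\le2^n$. On the other hand, $\dim N(Y)\ge2^{n-1}$. This is clear if $R\ne0$, and if $R=0$ the dimension is $2^{n-d}(2^d-d)$. So $\dim K(Y)\ge2^n$, a contradiction.

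Suppose next that $0\ne Y_B\ne Y$. The space $Y_B$ is stable under brackets with the quadratic elements $RV+X^2$ of $N(Y)$. As $\{rv,y\}=(v,y)r$ for $r\in R$, $v\in V$ and $y\in Y_B$, we get $R\subseteq Y_B$. Thus $d\ne0$, and since $\dim Y>1$ we must have $d\ge3$. Now $X^2$ acts irreducibly on $X$, as its orthogonal Lie algebra, so $Y_B=R$. By Lemma \ref{le:orbit}, $I\subseteq RG+\frm^3$. Choose an odd $f\in I$ and $z\in Z$ with $(\ell(f),z)=1$, and independent $v_1,v_2\in X$. Since $zv_1v_2\in N(Y)$, the element $\{f,zv_1v_2\}$ lies in $I$. But it is congruent to $v_1v_2$ modulo $\frm^3$, again a contradiction.

Hence $Y_B=Y$. Both $I$ and $YG$ are contained in $I(N(Y))$, and by Lemma \ref{le:orbit} the three spaces have the same dimension. So $I=YG$, and Proposition \ref{pr:reduction} gives $B=K(Y)$.
\end{proof}

We can now finish the classification.

\begin{theo}\label{th:Kan}
Up to conjugation, the maximal subalgebras of $\Kan(n)$, $n\ge2$, are the following:
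\begin{enumerate}
\item[{\rm(i)}] $J^0=G+\frm x$;
\item[{\rm(ii)}] $S=F1+Vx+Fx$ if $n\ne3$, and $T_\mu\cong p(2)$, for a fixed square root $\mu$ of $-1$, if $n=3$;
\item[{\rm(iii)}] $K(Y)$, where $Y$ is a nonzero totally isotropic subspace of $V$, a nonisotropic line, or a subspace of rank at least $3$.
\end{enumerate}
Subalgebras in different items are not conjugate. Two subalgebras in {\rm(iii)} are conjugate if and only if the subspaces have the same dimension and the same rank.
\end{theo}
\begin{proof}
The subalgebra $J^0$ has codimension $1$, and the others are maximal by Lemmas \ref{le:overS} and \ref{le:KY}. Conversely, let $B\ne J^0$ be maximal, so that $1\in B$ and $B\not\subseteq J^0$. If $Y_B\ne0$, then $B$ is conjugate to $K(Y_B)$ by Proposition \ref{pr:reduction}, and Lemma \ref{le:KY} gives (iii). If $Y_B=0$, Lemmas \ref{le:containsS} and \ref{le:overS} give (ii).

An automorphism of $J$ induces one of $J\subo/\frn\cong F1+Vx$, that is, an isometry of $V$, and every isometry arises in this way. The image of $B\subo$ in this quotient is everything in cases (i) and (ii), which have different dimensions. For $B=K(Y)$ it is $F1+Y^\perp x$. The last assertions now follow from Witt's theorem.
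\end{proof}

\begin{thebibliography}{99}

\bibitem{BLLM} W.~Bai, W.~Liu, X.~Liu and H.~Melikyan, \emph{Maximal subalgebras for Lie superalgebras of Cartan type}, arXiv:1304.5618.

\bibitem{Dy} E.~Dynkin, \emph{Maximal subgroups of the classical groups}, Trudy Moskov. Mat. Obshch. \textbf{1} (1952), 39--166.

\bibitem{ELSa} A.~Elduque, J.~Laliena and S.~Sacrist\'an, \emph{Maximal subalgebras of associative superalgebras}, J. Algebra \textbf{275} (2004), 40--58.

\bibitem{ELSk} A.~Elduque, J.~Laliena and S.~Sacrist\'an, \emph{The Kac Jordan superalgebra: automorphisms and maximal subalgebras}, arXiv:math/0509040.

\bibitem{ELS} A.~Elduque, J.~Laliena and S.~Sacrist\'an, \emph{Maximal subalgebras of Jordan superalgebras}, J. Pure Appl. Algebra \textbf{212} (2008), 2461--2478; arXiv:math/0606017.

\bibitem{Go} C.~G\'omez-Ambrosi, \emph{On the simplicity of hermitian superalgebras}, Nova J. Algebra Geom. \textbf{3} (1995), 193--198.

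\bibitem{Ja} N.~Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem{Kac} V.~Kac, \emph{Classification of simple $\mathbb Z$-graded Lie superalgebras and simple Jordan superalgebras}, Comm. Algebra \textbf{5} (1977), 1375--1400.

\bibitem{Kan} I.~Kantor, \emph{Connection between Poisson brackets and Jordan and Lie superalgebras}, in: Lie Theory, Differential Equations and Representation Theory (Montreal, 1989), Univ. Montr\'eal, 1990.

\bibitem{MZ} C.~Mart\'{\i}nez and E.~Zelmanov, \emph{Specializations of Jordan superalgebras}, Canad. Math. Bull. \textbf{45} (2002), 653--671.

\bibitem{McC} K.~McCrimmon, \emph{Speciality and non-speciality of two Jordan superalgebras}, J. Algebra \textbf{149} (1992), 326--351.

\bibitem{MeZ} Yu.~Medvedev and E.~Zelmanov, \emph{Some counterexamples in the theory of Jordan algebras}, in: Nonassociative Algebraic Models (Zaragoza, 1989), Nova Science, 1992.

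\bibitem{Pe} A.~J.~Penico, \emph{The Wedderburn principal theorem for Jordan algebras}, Trans. Amer. Math. Soc. \textbf{70} (1951), 404--420.

\bibitem{Ra1} M.~Racine, \emph{On maximal subalgebras}, J. Algebra \textbf{30} (1974), 155--180.

\bibitem{Ra2} M.~Racine, \emph{Maximal subalgebras of exceptional Jordan algebras}, J. Algebra \textbf{46} (1977), 12--21.

\bibitem{Shc} I.~Shchepochkina, \emph{Maximal subalgebras of the classical linear Lie superalgebras}, arXiv:1311.4131.

\bibitem{She} I.~Shestakov, \emph{Quantization of Poisson superalgebras and speciality of Jordan Poisson superalgebras}, Algebra and Logic \textbf{32} (1993).

\end{thebibliography}

\end{document}
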